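\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Tad}{\mathrm{Bad}_{\Theta}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[A note on twisted badly approximable points]{A note on twisted badly approximable points on affine subspaces and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengoechea, Moshchevitin and Stepanova proved that, for a weighted badly approximable matrix, the set of twisted badly approximable points is $1/2$-winning on every affine subspace and winning on everywhere non-degenerate $C^1$ curves. They use a different method for each statement, and the one for subspaces requires transference, Minkowski's theorem and a lemma on lacunary sequences. We obtain both statements from one short elementary argument, in which Alice moves away from the nearest point of a separated set.
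\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. By a theorem of Khintchine \cite{KH}, every real $\theta$ admits a real $x$ with $\inf_{q\ge1}q\|q\theta-x\|>0$. Tseng \cite{T} found that these $x$ form a winning set for Schmidt's game. His result was extended to systems of linear forms by Einsiedler and Tseng \cite{ET} and by Moshchevitin \cite{M}.

The weighted version of the problem depends on positive numbers $\bk=(k_1,\dots,k_n)$ with sum $1$. For a real $n\times m$ matrix $\Theta$ and $q\in\Z^m$, let $\Theta_i(q)$ be the $i$-th coordinate of $\Theta q$ and $|q|$ the supremum norm of $q$. One writes $\Theta\in\Bad(\bk,n,m)$ if there is $c\in(0,1]$ such that
\begin{equation}\label{bad}
\max_{1\le i\le n}|q|^{mk_i}\|\Theta_i(q)\|\ge c\qquad(q\in\Z^m,\ q\ne0).
\end{equation}
The \emph{twisted badly approximable points} of $\Theta$ form the set
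$$
\Tad(\bk,n,m)=\Big\{x\in\R^n:\ \inf_{q\in\Z^m\setminus\{0\}}\ \max_{1\le i\le n}|q|^{mk_i}\|\Theta_i(q)-x_i\|>0\Big\}.
$$

Assuming \eqref{bad}, Harrap and Moshchevitin \cite{HM} proved that this set is winning in $\R^n$. Under the same assumption, Bengoechea, Moshchevitin and Stepanova \cite{BMS} proved that it is winning on everywhere non-degenerate curves and on all affine subspaces. Dyakova \cite{Dy} then showed that the result on subspaces can fail without \eqref{bad}. For equal weights, and again under \eqref{bad}, Beresnevich, Simmons and Velani \cite[Appendix A]{BSV} gave a direct proof that the set is absolute winning.

For arbitrary weights, the only earlier proof we know of the result on subspaces is the original one. The purpose of this note is to replace it by a direct argument, which covers curves at the same time.

\section{Statement and discussion of results}

Let $d\ge1$ and let $D$ be $\R^d$ or a closed ball in $\R^d$. In Schmidt's game \cite{Sch} with parameters $\alpha,\beta\in(0,1)$, Bob and Alice alternately choose closed Euclidean balls
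$$
D\supset B_0\supset A_0\supset B_1\supset A_1\supset\cdots.
$$
The radius of $A_s$ is $\alpha$ times that of $B_s$, and the radius of $B_{s+1}$ is $\beta$ times that of $A_s$. The common point of the balls is the \emph{outcome}. A set is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force the outcome into it. It is \emph{winning} if this holds for some $\alpha$. On an affine subspace or a curve, the game is played with the balls of the induced metric.

The next four statements come from \cite[Section 2]{BMS}. A curve $\C=f(I)$, given by a $C^1$ map $f$ from a compact interval $I$ to $\R^n$, is \emph{everywhere non-degenerate} if none of $f_1',\dots,f_n'$ has a zero.

\begin{theorem}\label{curve}
For $\Theta\in\Bad(\bk,n,m)$, the set $\Tad(\bk,n,m)\cap\C$ is winning in $\C$ whenever $\C$ is an everywhere non-degenerate $C^1$ curve.
\end{theorem}

\begin{coro}\label{manifold}
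Suppose that $\Theta\in\Bad(\bk_t,n,m)$ for each of countably many weight vectors $\bk_t$. Then $\M\cap\bigcap_t\Tad(\bk_t,n,m)$ has Hausdorff dimension $d$ for every $C^1$ submanifold $\M\subset\R^n$ of dimension $d\ge1$.
\end{coro}

In \cite{BMS} the corollary has a non-degeneracy assumption on $\M$, which we shall not need.

\begin{definition}
A subset of $\R^n$ is \emph{isotropically winning} if it meets every affine subspace $\A$ of positive dimension in a $1/2$-winning subset of $\A$.
\end{definition}

\begin{theorem}\label{affine}
The set $\Tad(\bk,n,m)$ is isotropically winning for every $\Theta\in\Bad(\bk,n,m)$.
\end{theorem}

We deduce these results from the following one.

\begin{theorem}\label{main}
Let $\Theta\in\Bad(\bk,n,m)$. Let $f:D\to\R^n$ be a non-constant $C^1$ map, each of whose coordinates is constant or has nowhere vanishing gradient. Then $f^{-1}(\Tad(\bk,n,m))$ is $\alpha$-winning in $D$ for every $\alpha\in(0,1/2]$.
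\end{theorem}

The proof of Theorem \ref{affine} in \cite[Section 4]{BMS} first passes to the transposed matrix by a transference theorem. It then constructs integer vectors by Minkowski's theorem and controls their angles with the subspace, so that their projections are lacunary. Finally it applies a winning lemma from \cite{M} and transfers back. None of these steps occurs below. The proof of Theorem \ref{main} quotes no outside result, and its only arithmetic input is \eqref{bad} applied to a difference of two points.

Its ingredients have precedents. This use of \eqref{bad} is the basis of the proofs in \cite[Section 3]{BMS} and \cite[Appendix A]{BSV}, which are the closest to ours. For curves, our argument is a streamlined form of the former. The rescaled norms below are an elementary form of the lattice flows used by Kleinbock \cite{KL} and in \cite{ET}. Avoiding a sequence of separated sets in Schmidt's game is the scheme of Broderick, Fishman and Kleinbock \cite{BFK}, and repeating a move in one direction to reach $\alpha=1/2$ is Schmidt's device \cite{Sch}.

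The observation that makes these ingredients suffice for all subspaces is that the scale should be set by the heaviest \emph{non-constant} coordinate. Heavier coordinates add nothing to the rescaled diameter of Bob's ball, and lighter ones add at most a comparable amount. So at each stage only one point can threaten Alice, and she escapes from it along the chosen coordinate.

Theorem \ref{main} is proved in Section 3, and the deductions are made in Section 4. We write $|\cdot|_e$ for the Euclidean norm.

\section{Proof of Theorem \ref{main}}

\subsection{Separation}

For $T>0$ define a norm on $\R^n$ and a subset of $\R^n$ by
$$
|y|_T=\max_{1\le i\le n}T^{mk_i}|y_i|,\qquad
Z_T=\{\Theta q+p:\ p\in\Z^n,\ q\in\Z^m,\ |q|\le T/2\}.
$$
The set $Z_T$ is a non-empty finite union of translates of $\Z^n$, so it contains a nearest point to any given point.

\medskip
\noindent\textbf{Fact 1.} \emph{If $T\ge1$, then $|z-z'|_T\ge c$ for all distinct $z,z'\in Z_T$.}

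\medskip
Indeed, $z-z'=\Theta q+p$ with integer vectors $p,q$ and $|q|\le T$. If $q\ne0$, apply \eqref{bad}. If $q=0$, then $p\ne0$ and $|p|_T\ge1\ge c$.

\subsection{Strategy}

Among the non-constant coordinates of $f$ choose one, $f_j$, with $k_j$ maximal. Once Bob has chosen $B_0$, let $L>0$ be a Lipschitz constant for all the $f_i$ on $B_0$. Let $u_s$ and $\rho_s=(\alpha\beta)^{2s}\rho_0$ be the centre and radius of $B_{2s}$, and define $T_s>0$ by
\begin{equation}\label{scale}
L\rho_s\,T_s^{mk_j}=c/4.
\end{equation}
The numbers $T_s$ form an increasing geometric progression.

When Bob plays $B_{2s}$, Alice picks a point $z_s\in Z_{T_s}$ nearest to $f(u_s)$ in the norm $|\cdot|_{T_s}$. Let $z_{s,j}$ be its $j$-th coordinate. She chooses a sign $\sigma_s=\pm1$ and a unit vector $e_s$ by
$$
\sigma_s\big(f_j(u_s)-z_{s,j}\big)\ge0,\qquad
e_s=\sigma_s\frac{\nabla f_j(u_s)}{|\nabla f_j(u_s)|_e}.
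$$
\emph{She answers both $B_{2s}$ and $B_{2s+1}$ by shifting Bob's centre through half his radius in the direction $e_s$.} These moves are legal because $\alpha\le1/2$.

\subsection{The outcome}

Let $v$ be the outcome and put $x=f(v)$.

\medskip
\noindent\textbf{Fact 2.} \emph{There are $\eta>0$ and $s_0$ such that $|x-z|_{T_s}\ge\eta$ for all $s\ge s_0$ and all $z\in Z_{T_s}$.}

\medskip
We may assume $T_s\ge1$. Suppose first that $z\ne z_s$. By Fact 1 and the choice of $z_s$,
$$
c\le|z-z_s|_{T_s}\le2\,|z-f(u_s)|_{T_s}.
$$
We have $|v-u_s|_e\le\rho_s$, and every $f_i$ with $k_i>k_j$ is constant. So \eqref{scale} gives $|x-f(u_s)|_{T_s}\le c/4$. Hence $|x-z|_{T_s}\ge c/4$.

Now consider $z_s$. The ball $A_{2s}$ lies in the half-space $\{y:(y-u_s)\cdot e_s\ge0\}$. It contains $B_{2s+1}$, whose centre $u'$ therefore satisfies $(u'-u_s)\cdot e_s\ge\alpha\beta\rho_s$. Alice's second move likewise ensures $(v-u')\cdot e_s\ge0$. Thus
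$$
(v-u_s)\cdot e_s\ge\alpha\beta\rho_s.
$$
Since $f_j$ is $C^1$ and $u_s\to v$, we obtain as $s\to\infty$
\begin{align*}
|x_j-z_{s,j}|\ge\sigma_s\big(f_j(v)-f_j(u_s)\big)
&=|\nabla f_j(u_s)|_e\,(v-u_s)\cdot e_s+o(\rho_s)\\
&\ge\big(\alpha\beta|\nabla f_j(v)|_e+o(1)\big)\rho_s.
\end{align*}
Here $\nabla f_j(v)\ne0$, and $\rho_sT_s^{mk_j}$ is a positive constant by \eqref{scale}. So $|x-z_s|_{T_s}$ is bounded away from zero for large $s$, and Fact 2 follows.

\medskip
Finally, given a non-zero $q\in\Z^m$, take the least $s\ge s_0$ with $T_s\ge2|q|$. Then $T_s\le C|q|$, where $C=\max(T_{s_0},2T_1/T_0)>1$. As $\Theta q+\Z^n\subset Z_{T_s}$, Fact 2 yields
$$
\eta\le\max_{1\le i\le n}T_s^{mk_i}\|\Theta_i(q)-x_i\|
\le C^m\max_{1\le i\le n}|q|^{mk_i}\|\Theta_i(q)-x_i\|.
$$
Neither $\eta$ nor $C$ depends on $q$, so $x\in\Tad(\bk,n,m)$. \qed

\section{Proofs of Theorems \ref{curve} and \ref{affine} and Corollary \ref{manifold}}

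\subsection{Affine subspaces}

Let $f$ be an affine isometry from $\R^d$ onto $\A$. Each $f_i$ is affine, so it is constant or has a constant non-zero gradient. Theorem \ref{main} with $\alpha=1/2$ is then Theorem \ref{affine}. \qed

\subsection{Curves}

Theorem \ref{main} applies directly to the parametrization $f:I\to\C$. It also applies to each $f\circ f_i^{-1}$. Thus every coordinate projection of $\Tad(\bk,n,m)\cap\C$ is $\alpha$-winning in $f_i(I)$ for all $\alpha\le1/2$. This contains \cite[Theorem 3.1]{BMS}, where $\alpha=1/4$.

Theorem \ref{curve} now follows, as in \cite{BMS}, from the bi-Lipschitz invariance of winning \cite{D}. For completeness we recall the standard argument. Since $f_1'$ has no zero, there is $K\ge1$ with
$$
K^{-1}|u-u'|\le|f(u)-f(u')|_e\le K|u-u'|\qquad(u,u'\in I).
$$
Play on $\C$ with $\alpha=1/(8K^2)$, Alice moving arbitrarily until Bob's radius is at most the length of $I$. To his ball of centre $f(u)$ and radius $r$ she associates an interval $J\subset I$ of length $r/(2K)$ with $u$ as an endpoint. All of $f(J)$ is within $r/2$ of $f(u)$. Her strategy for the $(1/2,\beta/(4K^2))$-game on $I$ answers $J$ with an interval $J'$, say with centre $u'$. She plays the ball of $\C$ with centre $f(u')$ and radius $r/(8K^2)$.

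This ball lies in Bob's ball and in $f(J')$. So the next interval $J$ lies in $J'$, and its length is $\beta/(4K^2)$ times that of $J'$. The intervals therefore form a legal play on $I$, and $f$ maps its outcome to the outcome on $\C$. \qed

\subsection{Manifolds}

Parametrize an open piece of $\M$ by a $C^1$ embedding $g$ of an open ball of $\R^d$. For $i=1,\dots,n$ in turn, either $g_i$ is constant on the current ball, or we pass to a smaller open ball on which $\nabla g_i$ has no zero. Composing $g$ with a diffeomorphism from $\R^d$ onto the last ball gives a locally bi-Lipschitz map $f:\R^d\to\M$ to which Theorem \ref{main} applies for every $\bk_t$.

Schmidt \cite{Sch} proved that a countable intersection of $1/2$-winning subsets of $\R^d$ is $1/2$-winning, and that such a set has Hausdorff dimension $d$. Hence $\bigcap_tf^{-1}(\Tad(\bk_t,n,m))$ has dimension $d$, and so does its image under $f$. This proves Corollary \ref{manifold}. \qed

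\end{document}
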